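\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\title{\bf Classification and selection of the travelling waves of a degenerate Fisher-KPP equation not in divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alfaro, Herda and Natale showed that $\partial_tI=(1-I)\Delta I+I(1-I)$ has infinitely many saturated travelling waves at every speed $c\geq 2$. We prove that the waves of a given speed are in one-to-one correspondence with two parameters, the saturation point and the amplitude of the tail, and we compute their exact asymptotics. Up to translation, exactly one of them has a fast tail. We then show that the Cauchy problem is well-posed once the saturated set is prescribed or, in dimension one, under a boundary condition which is compatible with all the saturated waves. Finally, each wave attracts every solution that shares its two parameters. In dimension one we also obtain the spreading speed and the logarithmic delay.
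\end{abstract}

\section{Introduction}\label{s:intro}

The reaction-diffusion equation
\begin{equation}\label{edp}
\partial_tI=(1-I)\Delta I+I(1-I),\quad t>0,\ x\in\RR^N,
\end{equation}
describes the density of infectious individuals in an $SI$ model of Kendall type \cite{Ken} when contacts have a very short range. The diffusion is not in divergence form, and it switches off on the \emph{saturated set} $\{I=1\}$. In this paper we determine all the travelling waves of \eqref{edp} with values in $[0,1]$, and we identify the mechanism by which the Cauchy problem chooses among them.

\medskip

Our starting point is the work of Alfaro, Herda and Natale \cite{AHN}. They prove that waves exist exactly for $c\geq 2$, and that each such speed carries one non-saturated wave and infinitely many saturated ones. They estimate the exponential tails up to an arbitrarily small loss in the exponent. For $c>2$, they find that at least one saturated wave decays faster than the classical Fisher-KPP wave. They leave four questions open.
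\begin{enumerate}[(Q1)]
\item Is there one fast wave, or are there infinitely many?
\item Is every saturated wave negligible, at $+\infty$, with respect to the non-saturated one?
\item Is there a notion of solution which gives uniqueness, lets the saturated set move, and includes the saturated waves?
\item What is the long time behavior? They expect the tail of the initial datum to fix the spreading speed when $0<I_0<1$, and make no prediction when $I_0\equiv1$ on an interval.
\end{enumerate}
We answer these questions below. We know of no other work on them.

\medskip

Several related phenomena are known. For the semilinear KPP equation on a half-line, Berestycki, Brunet, Harris and Mi\l o\'s \cite{BBHM} showed that exactly one of the infinitely many standing waves has a fast tail, and that it is the large time limit of a Dirichlet problem. Families of semi-wavefronts with a common speed also occur for degenerate equations in divergence form \cite{BCM}. For $\partial_tv=v\Delta v$ and its variants, it is known that the support of a weak solution does not expand, and that uniqueness fails because the support can be made to shrink \cite{Ugh,DL,BU,BDU}. Nonuniqueness originating at spatial infinity was found for fast and logarithmic diffusion in \cite{RV}. For the classical Fisher-KPP equation, spreading speeds, the selection of a wave by the tail and the logarithmic delay go back to \cite{AW,Uch,Bra}. Our treatment of the delay follows the strategy of \cite{HNRR,NRR}.

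\section{Main results}\label{s:results}

We use the weak formulation of \cite{AHN}, for densities with values in $[0,1]$.

\begin{defi}[Weak solution]\label{defi:weak}
A weak solution of \eqref{edp} in an open set $O\subset\RR\times\RR^N$ is a function $I:O\to[0,1]$ such that $\nabla I\in L^2_{\rm loc}(O)$ and
\[
\int_O\left(I\partial_t\varphi-(1-I)\nabla I\cdot\nabla\varphi+|\nabla I|^2\varphi+I(1-I)\varphi\right)dt\,dx=0\quad\text{for all }\varphi\in C^1_c(O).
\]
A \emph{solution} (of the Cauchy problem) is a continuous function on $[0,+\infty)\times\RR^N$ which is a weak solution in $\{t>0\}$. We write $I_0\coloneqq I(0,\cdot)$, $\Sigma\coloneqq\{I=1\}$ and $\Sigma_t\coloneqq\{x:(t,x)\in\Sigma\}$.
\end{defi}

\begin{defi}[Travelling wave]
A travelling wave of speed $c\geq0$ is a nonconstant function $u$ such that $u(x_1-ct)$ is a weak solution in $\RR\times\RR^N$.
\end{defi}

Other directions and negative speeds reduce to this case by an isometry. A wave belongs to $H^1_{\rm loc}(\RR)$, hence is continuous. We assume nothing on its shape or its limits. For $c\geq2$ we set
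\[
\lambda^\pm\coloneqq\frac{c\pm\sqrt{c^2-4}}2,\qquad E(z)\coloneqq\begin{cases}e^{-\lambda^-z}&\text{if }c>2,\\ ze^{-z}&\text{if }c=2,\end{cases}
\]
and $\mathcal W\coloneqq\big([-\infty,+\infty)\times[0,+\infty)\big)\setminus\{(-\infty,0)\}$.

\begin{theo}[Classification of the waves]\label{th:tw}
There is no wave with $0\leq c<2$. Let $c\geq2$. Every wave $u$ of speed $c$ satisfies $u(-\infty)=1$, and there is $(\zeta,\theta)\in\mathcal W$ such that
\[
u=1\ \text{ on }(-\infty,\zeta],\qquad u'<0\ \text{ on }(\zeta,+\infty),\qquad \lim_{z\to+\infty}\frac{u(z)}{E(z)}=\theta.
\]
Conversely, each $(\zeta,\theta)\in\mathcal W$ corresponds to exactly one wave, denoted by $U_{\zeta,\theta}$. Moreover, the following hold.
\begin{enumerate}[(i)]
\item $U_{\zeta,\theta}(\cdot-h)=U_{\zeta+h,\,\theta e^{\lambda^-h}}$, and $\zeta\mapsto U_{\zeta,\theta}$ is continuous from $\RR$ to $L^\infty(\RR)$. One has $U_{\zeta_1,\theta_1}\leq U_{\zeta_2,\theta_2}$ if and only if $\zeta_1\leq\zeta_2$ and $\theta_1\leq\theta_2$.
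\item If $\theta=0$, then $U_{\zeta,0}(z)\sim Ke^{-\lambda^+z}$ as $z\to+\infty$, for some $K>0$.
\item If $\zeta=-\infty$ then, with $\kappa\coloneqq\int_\RR(U_{-\infty,\theta}-\mathbf 1_{z<0})$,
\[
1-U_{-\infty,\theta}(z)\sim e^{(z-\kappa)/c}\quad\text{as }z\to-\infty.
\]
\item If $\zeta\in\RR$ then, with $m\coloneqq\int_\zeta^{+\infty}U_{\zeta,\theta}$,
\[
1-U_{\zeta,\theta}(\zeta+d)=cd\left(\log\frac1d-\log\log\frac1d+1-\log c-\frac mc+o(1)\right)\quad\text{as }d\searrow0.
\]
\end{enumerate}
\end{theo}

Up to translation, the waves of speed $c$ are thus labelled by $\theta e^{-\lambda^-\zeta}\in[0,+\infty]$. The label $+\infty$ is the non-saturated wave, and the label $0$ is the \emph{only} fast wave, which answers (Q1). Every other saturated wave is asymptotic at $+\infty$ to a positive multiple of the non-saturated one, so the answer to (Q2) is no. Both statements include the critical speed $c=2$. All the tail bounds of \cite[Theorem 2.4]{AHN} are replaced by equivalents. The three convexity types found there are determined by the slope at level $\frac12$, whose modulus turns out to be a continuous decreasing function of the label.

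\medskip

We turn to the Cauchy problem. The information missing from Definition \ref{defi:weak} is exactly the saturated set.

\begin{defi}[Admissible set]\label{defi:adm}
A closed set $\Sigma\subset[0,+\infty)\times\RR^N$ is admissible if $\Sigma_t$ is nondecreasing in $t$ and if, for each $(t_0,x_0)\in\Sigma$ with $t_0>0$, there are $\bar x\neq x_0$ and $C>0$ such that, with $R\coloneqq|x_0-\bar x|$,
\[
\overline B\big(\bar x,R-C(t_0-t)\big)\subset\Sigma_t\quad\text{for all }t\leq t_0\text{ close to }t_0.
\]
\end{defi}

The empty set is admissible, and so is $\{\operatorname{dist}(x,\Sigma_0)\leq ct\}$ for any closed set $\Sigma_0$ and any $c>0$. Another example is $\{x_1\leq s(t)\}$, where $s$ is nondecreasing and locally Lipschitz on $(0,+\infty)$, and $s(0)=s(0^+)\geq-\infty$.

\begin{theo}[Well-posedness]\label{th:cauchy}
Let $I_0:\RR^N\to[0,1]$ be continuous.
\begin{enumerate}[(i)]
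\item Let $I^1$, $I^2$ be solutions such that $I^1_0\leq I^2_0$ and $\Sigma^1\subset\Sigma^2$, with $\Sigma^2_t$ nondecreasing in $t$. Then $I^1\leq I^2$.
\item For every admissible $\Sigma$ with $\Sigma_0=\{I_0=1\}$, there is exactly one solution with initial datum $I_0$ and saturated set $\Sigma$.
\item Let $N=1$, $\{I_0=1\}=(-\infty,s_0]$, and let $g:[0,+\infty)\to[0,+\infty)$ be continuous. There is exactly one solution with initial datum $I_0$ such that each $\Sigma_t$ is a half-line $(-\infty,s(t)]$, $s(t)\in\RR$, and
\begin{equation}\label{edge}
\lim_{d\searrow0}\frac{1-I(t,s(t)+d)}{d\log(1/d)}=g(t)\quad\text{for all }t>0.
\end{equation}
Its free boundary is $s(t)=s_0+\int_0^tg$.
\end{enumerate}
\end{theo}

Part (iii) answers (Q3). If the limit in \eqref{edge} exists at $t=0$, one may simply require that it be \emph{conserved in time}. This rule involves no parameter and gives existence and uniqueness. It keeps the saturated set fixed for Lipschitz data and, by Theorem \ref{th:tw} (iv), it is satisfied by every saturated wave.

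No rule that includes all these waves can preserve the order of initial data. Indeed, if $c_1<c_2$, then by Theorem \ref{th:tw} (ii) the fast wave of speed $c_2$ lies initially below a translate of the fast wave of speed $c_1$, and it later overtakes it.

\medskip

To describe the long time behavior, we locate the saturated set by
\[
s^-(t)\coloneqq\inf\{x_1:I(t,x)<1\},\qquad s^+(t)\coloneqq\sup\{x_1:I(t,x)=1\}.
\]
Both are equal to $-\infty$ when $\Sigma_t$ is empty.

\begin{theo}[Selection of the waves]\label{th:long}
Let $I$ be a solution such that $s^+$ is bounded from above on bounded time intervals.
\begin{enumerate}[(i)]
\item Let $N\geq1$, $c\geq2$, $(\zeta,\theta)\in\mathcal W$ and $X(t)\coloneqq ct$. Assume that $s^\pm(t)-X(t)\to\zeta$ as $t\to+\infty$, and that $I_0(x)/E(x_1)\to\theta$ as $x_1\to+\infty$, uniformly in $(x_2,\dots,x_N)$. Then
\begin{equation}\label{conv}
\lim_{t\to+\infty}\ \sup_{x_1\geq X(t)-R}\big|I(t,x)-U_{\zeta,\theta}(x_1-X(t))\big|=0\quad\text{for all }R>0.
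\end{equation}
If $\zeta$ is finite, the convergence is uniform in $\RR^N$.
\item Let $N=1$ and $X(t)\coloneqq2t-\frac32\log t$. Assume that $I_0\not\equiv0$ vanishes for large $x$, and that $s^\pm(t)-X(t)\to\zeta\in[-\infty,+\infty)$. Then the conclusions of (i) hold with $c=2$, for some $\theta>0$.
\item Let $N=1$. Assume that $I_0\not\equiv0$, that $-\frac1x\log I_0(x)\to\lambda\in(0,+\infty]$ as $x\to+\infty$, that the $\Sigma_t$ form a nondecreasing family of (possibly empty) intervals, and that $s^+(t)/t\to\sigma\in[-\infty,+\infty)$. Set $c_\lambda\coloneqq\lambda+\frac1\lambda$ if $\lambda<1$, and $c_\lambda\coloneqq2$ otherwise. Then, whenever $0<c_1<\max(c_\lambda,\sigma)<c_2$,
\[
\min_{0\leq x\leq c_1t}I(t,x)\to1,\qquad\sup_{x\geq c_2t}I(t,x)\to0\qquad\text{as }t\to+\infty.
\]
\end{enumerate}
\end{theo}

This answers (Q4). Every wave is globally attractive among the solutions with the same two parameters: $\theta$ is read on the initial datum, and $\zeta$ on the saturated set. In particular, if $I_0$ vanishes for large $x_1$ and $s^\pm(t)=ct$, the solution converges to the fast wave of speed $c$.

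When $I_0<1$, there is a unique solution that remains below $1$. For this solution the expectation of \cite{AHN} is correct: it spreads at speed $c_\lambda$. It also converges to a non-saturated wave under the tail assumptions of (i) (with $\theta>0$) or of (ii). For general solutions the expectation fails. Indeed, $\Sigma=\{t>0,\ x\leq\sigma t-1/t\}$ is admissible and $\Sigma_0=\emptyset$, so the same datum also produces solutions spreading at any speed $\sigma>c_\lambda$.

Let us point out the limits of these results. We only consider continuous solutions. Theorem \ref{th:cauchy} (iii) and Theorem \ref{th:long} (ii), (iii) are one-dimensional. Also, conserving the limit in \eqref{edge} is a modelling choice, which we do not derive from the epidemic model.

\medskip

Theorems \ref{th:tw}, \ref{th:cauchy} and \ref{th:long} are proved in Sections \ref{s:tw}, \ref{s:cauchy} and \ref{s:long} respectively. Throughout, $v\coloneqq1-I$ and $w\coloneqq-\log v$, so that where $I<1$ the equation takes the forms
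\begin{equation}\label{eq-v}
\partial_tv=v(\Delta v+v-1),\qquad \partial_tw=\Delta I+I=\nabla\cdot(e^{-w}\nabla w)+1-e^{-w}.
\end{equation}
For uniformly parabolic equations we use the classical theory \cite{LSU}: solvability with smooth bounded data, interior De Giorgi-Nash and Schauder estimates, and maximum principles.

\section{Travelling wave solutions}\label{s:tw}

We first observe that the weak formulation imposes no condition at the edge of the saturated set. The second assertion below is the non-expansion property recalled in the introduction.

\begin{lem}[Equivalent formulations]\label{lem:weak}
A continuous function $I:O\to[0,1]$ is a weak solution in $O$ if and only if it is a smooth solution of \eqref{edp} in $\{I<1\}$. For a solution of the Cauchy problem, the interior of $\Sigma_t$ is nondecreasing in $t$.
\end{lem}

\begin{proof}
The weak formulation means that, in the sense of distributions,
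\begin{equation}\label{weak-v}
\partial_tv=\nabla\cdot(v\nabla v)-|\nabla v|^2-v(1-v).
\end{equation}
Assume first that $v$ is a smooth solution in $\{v>0\}$. For $\delta>0$, let $v_\delta\coloneqq(v-\delta)^+$ and $\beta_\delta\coloneqq\int_0^v(1-\delta/r)^+dr$. These functions are locally Lipschitz, and
\[
\partial_t\beta_\delta=\tfrac12\Delta(v_\delta^2)-|\nabla v_\delta|^2-v_\delta(1-v)
\]
holds in $\{v>0\}$ and in $\{v<\delta\}$, hence in $O$. Therefore $\nabla v_\delta=\mathbf 1_{v>\delta}\nabla v$ is bounded in $L^2_{\rm loc}(O)$. By monotone convergence it converges in $L^2_{\rm loc}(O)$ as $\delta\to0$, and \eqref{weak-v} follows.

Conversely, assume \eqref{weak-v}. Mollify this equation, divide by $v^\ep+\delta$, where $v^\ep$ is the mollification of $v$, and let $\ep\to0$. Since $v^\ep\to v$ locally uniformly and $\nabla v^\ep\to\nabla v$ in $L^2_{\rm loc}$, we get
\begin{equation}\label{log-delta}
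\partial_t\log(v+\delta)=\nabla\cdot\frac{v\nabla v}{v+\delta}-\frac{\delta|\nabla v|^2}{(v+\delta)^2}-\frac{v(1-v)}{v+\delta}.
\end{equation}
This holds in $O$ if $\delta>0$, and in $\{v>0\}$ if $\delta=0$. The case $\delta=0$ is the equation for $w$ in \eqref{eq-v}. It is locally uniformly parabolic, so $w$ is smooth in $\{v>0\}$.

Finally, $v\nabla v/(v+\delta)$ is the gradient of a function with values in $[0,1]$. Hence, for $0\leq\varphi\in C_c^\infty(\RR^N)$ and $0\leq t_0<t_1$, \eqref{log-delta} gives
\[
\int\varphi\log(v(t_1)+\delta)\leq\int\varphi\log(v(t_0)+\delta)+(t_1-t_0)\|\Delta\varphi\|_{L^1}.
\]
Letting $\delta\to0$, we see that there is no ball on which $v(t_0)=0$ and $v(t_1)>0$.
\end{proof}

Waves are thus the nonconstant continuous functions $u:\RR\to[0,1]$ such that
\begin{equation}\label{eq-tw}
(1-u)(u''+u)+cu'=0\quad\text{in }\{u<1\}.
\end{equation}

\begin{lem}[A priori facts]\label{lem:apriori}
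Let $u$ be a wave of speed $c\geq0$. Then $\{u<1\}=(\zeta,+\infty)$ for some $\zeta\geq-\infty$, and $u'<0$ on this interval. Moreover $u(-\infty)=1$, $u(+\infty)=u'(+\infty)=0$, $c\geq2$, and
\begin{equation}\label{first-int}
u'(z)+c\log\frac1{1-u(z)}=\int_z^{+\infty}u\quad\text{for }z>\zeta.
\end{equation}
\end{lem}

\begin{proof}
On a component of $\{u<1\}$ we have $u>0$, by the Cauchy-Lipschitz theorem. Hence $u''<0$ wherever $u'\geq0$. If $u'(z_0)\geq0$, then $u$ is increasing and strictly concave on the left of $z_0$, so it takes negative values, which is excluded. Thus $u'<0$, and the component is a right half-line.

The function $F\coloneqq u'-c\log(1-u)$ satisfies $F'=-u$. If $u(+\infty)>0$, this forces $u'(+\infty)=-\infty$. If $u(-\infty)<1$, it forces $u'(-\infty)=+\infty$. Both are absurd. Since $F$ is monotone, $u'$ has a limit at $+\infty$, which must be $0$. This gives \eqref{first-int}.

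Last, $q\coloneqq-u'/u$ solves $q'=q^2-\frac c{1-u}q+1$. If $c<2$, then $q'\geq\ep(1+q^2)$ for some $\ep>0$ and all large $z$, so that $q$ blows up. This is impossible.
\end{proof}

\subsection{A shooting problem}

Fix $c\geq2$. As in \cite{AHN}, we write $u'=-p(u)$ and shoot from the level $\frac12$ (the unknown in \cite{AHN} is $p^2$). For $a>0$, let $p_a$ be the maximal positive solution in $(0,1)$ of
\begin{equation}\label{eq-p}
p'=\frac c{1-r}-\frac rp,\qquad p(1/2)=a.
\end{equation}
We have $p'<0$ where $p<r(1-r)/c$, and $p^2+r^2$ is increasing. Hence $p_a$ is defined on $(0,\frac12]$ at least, and $p_a(0^+)$ exists. If $a<a'$, then
\begin{equation}\label{diff}
(p_{a'}-p_a)'=\frac r{p_ap_{a'}}(p_{a'}-p_a),
\end{equation}
so $p_{a'}-p_a$ is positive and increasing.

By Lemma \ref{lem:apriori}, a wave normalized by $u(0)=\frac12$ gives a solution $p_a$ defined on all of $(0,1)$, with $p_a(0^+)=0$. Conversely, such a solution satisfies
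\begin{equation}\label{p-log}
p_a(r)\leq-c\log(1-r).
\end{equation}
Therefore $Z_a(r)\coloneqq\int_r^{1/2}d\rho/p_a(\rho)$ maps $(0,1)$ onto $(\zeta(a),+\infty)$, where $\zeta(a)\coloneqq Z_a(1^-)$. Its inverse, extended by $1$ on the left, is a wave, which we denote by $u_a$.

\begin{lem}[The range of the shooting parameter]\label{lem:range}
There are $0<a_{\min}<a_{\max}$ such that the normalized waves are exactly the $u_a$ with $a_{\min}\leq a\leq a_{\max}$. On this interval, $a\mapsto u_a\in L^\infty(\RR)$ is continuous, and $a\mapsto\zeta(a)\in[-\infty,0)$ is continuous and increasing. Moreover $p_{a_{\min}}(r)\leq(1-r)/c$, and $\zeta(a)=-\infty$ only for $a=a_{\min}$.
\end{lem}

\begin{proof}
By \eqref{diff}, $a\mapsto p_a(0^+)$ is nondecreasing and $1$-Lipschitz. By \eqref{p-log}, it is positive for $a>c\log2$. At a point where $p_a=\lambda^+r$, we have $p_a'>c-\lambda^-=\lambda^+$. Consequently,
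\begin{equation}\label{line}
p_a(r_0)\leq\lambda^+r_0\ \text{ for some }r_0\quad\Longrightarrow\quad p_a(0^+)=0.
\end{equation}
Hence $\{a:p_a(0^+)=0\}=(0,a_{\max}]$, with $a_{\max}\geq\lambda^+/2>1/(2c)$.

Let $\mathcal A$ be the set of $a\in(0,a_{\max}]$ such that $p_a(r_0)>(1-r_0)/c$ for some $r_0$. It contains $a_{\max}$, is relatively open, and is stable under increasing $a$. So $\mathcal A=(a_{\min},a_{\max}]$ for some $a_{\min}\geq0$. For $a\in\mathcal A$, \eqref{eq-p} shows that $p_a$ increases on $[r_0,1)$. Hence $u_a$ is a wave and $\zeta(a)$ is finite.

As $a\searrow a_{\min}$, $p_a^2$ decreases to a function $h\geq0$. Passing to the limit in the integral form of the equation gives $h'=\frac{2c}{1-r}\sqrt h-2r$ on $(0,1)$. Since $h'<0$ at a zero of $h$, this function is positive on $(0,1)$. Thus $a_{\min}>0$ and $\sqrt h=p_{a_{\min}}$. As $a_{\min}\notin\mathcal A$, we have $p_{a_{\min}}\leq(1-r)/c$, whence $\zeta(a_{\min})=-\infty$. If $a<a_{\min}$, then $p_a$ is not defined on all of $(0,1)$: otherwise $p_{a_{\min}}-p_a$ would be positive, increasing, and tend to $0$ at $r=1$.

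The properties of $\zeta(a)$ follow from monotone and dominated convergence. Finally, $Z_a(r)$ is continuous in $a$ for each $r$. Since the $u_a$ are monotone, this gives the continuity in $L^\infty(\RR)$.
\end{proof}

\subsection{The right tail}

\begin{lem}[Exactly one fast tail]\label{lem:tail}
For $a\in[a_{\min},a_{\max}]$, the limit $\theta(a)\coloneqq\lim_{z\to+\infty}u_a(z)/E(z)$ exists and is finite. The function $\theta$ is continuous and nonincreasing, and it vanishes only at $a_{\max}$. Moreover $u_{a_{\max}}(z)\sim Ke^{-\lambda^+z}$ for some $K>0$.
\end{lem}

\begin{proof}
Write $u=u_a$ and $\Theta\coloneqq e^{\lambda^-z}(u'+\lambda^+u)$. By \eqref{eq-tw},
\begin{equation}\label{Theta}
\Theta'=e^{\lambda^-z}G,\quad\text{where }G\coloneqq-\frac{cuu'}{1-u}>0,\qquad\text{and}\qquad (e^{\lambda^+z}u)'=e^{(\lambda^+-\lambda^-)z}\Theta.
\end{equation}
For $z\geq0$, \eqref{p-log} gives $|u'|\leq2cu$, hence $G\leq4c^2u^2$. The pair $(u,u')$ tends to the origin, where the linearization of \eqref{eq-tw} has eigenvalues $-\lambda^\pm$. So $u=O(e^{-\mu z})$ for all $\mu<\lambda^-$. It follows that $\Theta$ increases to the finite limit
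\[
\Theta_\infty=\frac{\lambda^+}2-a+\int_0^{+\infty}e^{\lambda^-z}G\,dz.
\]
By the last identity in \eqref{Theta}, $\theta(a)$ exists. It is equal to $\Theta_\infty/(\lambda^+-\lambda^-)$ if $c>2$, and to $\Theta_\infty$ if $c=2$. On $(0,+\infty)$, $u_a$ decreases with $a$. Thus $\theta$ is nonincreasing, and it is continuous by dominated convergence.

If $\theta(a)>0$, then $\Theta>0$ for large $z$, that is, $p_a(r_0)<\lambda^+r_0$ for small $r_0$. This is an open condition on $a$, so \eqref{line} gives $a<a_{\max}$. Hence $\theta(a_{\max})=0$.

Assume now that $\theta(a)=0$. Then $\Theta<0$, which means that $p_a>\lambda^+r$ and that $k\coloneqq e^{\lambda^+z}u$ decreases. For $z\geq0$,
\[
-k'(z)=e^{(\lambda^+-\lambda^-)z}\int_z^{+\infty}e^{\lambda^-y}G(y)\,dy\leq Ck(z)^2e^{-\lambda^+z}.
\]
So $k'/k$ is integrable and tends to $0$. Therefore $k\to K>0$, and $p_a(r)/r\to\lambda^+$ as $r\to0$.

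Suppose in addition that $a<a_{\max}$, and let $\delta\coloneqq p_{a_{\max}}-p_a>0$. Since $\lambda^+\geq1$, \eqref{diff} gives $\delta'\leq\delta/r$. Thus $\delta/r$ is positive and nonincreasing. But it tends to $\lambda^+-\lambda^+=0$ as $r\to0$, a contradiction.
\end{proof}

\subsection{Back to the whole profile}

\begin{proof}[Proof of Theorem \ref{th:tw}]
The wave $u_a(\cdot-h)$ has parameters $(\zeta(a)+h,\theta(a)e^{\lambda^-h})\in\mathcal W$. By Lemmas \ref{lem:range} and \ref{lem:tail}, the map
\[
a\mapsto\theta(a)e^{-\lambda^-\zeta(a)}
\]
is a continuous decreasing bijection from $[a_{\min},a_{\max}]$ onto $[0,+\infty]$. A pair $(\zeta,\theta)\in\mathcal W$ thus determines first $a$, and then $h$. This proves the correspondence, the first two claims of (i), and (ii).

In the last claim of (i), the condition is clearly necessary. Assume that it holds. If $\zeta_1=\zeta_2=-\infty$ or $\theta_1=\theta_2=0$, the two waves are translates of each other and the result is clear. Otherwise, let $Z_1,Z_2$ be their inverses on $(0,1)$. The function $Z_2-Z_1$ is monotone, because the solutions of \eqref{eq-p} are ordered. It tends to $\zeta_2-\zeta_1\in[0,+\infty]$ at $r=1$, and to $\frac1{\lambda^-}\log(\theta_2/\theta_1)\in[0,+\infty]$ at $r=0$. So it is nonnegative.

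If $\zeta=-\infty$, then $u'(-\infty)=0$ by Lemma \ref{lem:range}. From \eqref{first-int} we get $\log(1-u)\sim z/c$ as $z\to-\infty$, so $\kappa$ is finite. Using \eqref{first-int} again, $c\log(1-u)=z-\kappa+o(1)$, which is (iii).

If $\zeta\in\RR$, then by \eqref{first-int} the function $v(d)\coloneqq1-u(\zeta+d)$ satisfies $v'=c\log(1/v)-m+o(1)$ as $d\searrow0$. Integrating, with the substitution $r=ve^{-y}$,
\[
cd=\int_0^v\frac{dr}{\log(1/r)-m/c+o(1)}=\frac v{\log(1/v)-m/c+1+o(1)}.
\]
In particular $\log\frac1v=\log\frac1d-\log\log\frac1d-\log c+o(1)$, and (iv) follows.
\end{proof}

\section{The Cauchy problem}\label{s:cauchy}

\subsection{Comparison}

The functions $w^1$ and $w^2$ may both blow up at the boundary of $\Sigma^2$, so they cannot be compared there. We avoid this difficulty by the classical device of integrating the equation in time.

\begin{proof}[Proof of Theorem \ref{th:cauchy} (i)]
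Let $D\coloneqq(I^1-I^2)^+$ and $Y(t,x)\coloneqq\int_0^tD(t',x)\,dt'$. Outside $\Sigma^2$, the function $W\coloneqq(w^1-w^2)^+$ is continuous, satisfies $W\geq D$, and vanishes at $t=0$. By \eqref{eq-v} and Kato's inequality, $\partial_tW\leq\Delta D+D$ there, in the sense of distributions. If $(t_0,x_0)\notin\Sigma^2$, then by monotonicity $[0,t_0]\times B$ does not meet $\Sigma^2$, for some ball $B$ centered at $x_0$. Integrating in time, we obtain
\begin{equation}\label{Y}
D(t_0,\cdot)\leq\Delta Y(t_0,\cdot)+Y(t_0,\cdot)\quad\text{in }\mathcal D'(B).
\end{equation}

Suppose that $Y\not\equiv0$ on $[0,T]\times\RR^N$, and let $K\coloneqq2N+2$. The function $e^{-Kt}Y/(1+|x|^2)$ attains a positive maximum on this set, at a point $(t_0,x_0)$ with $t_0>0$. At this point $D=\partial_tY\geq KY>0$. Since $D=0$ on $\Sigma^2$, \eqref{Y} applies. Let $M\coloneqq Y(t_0,x_0)/(1+|x_0|^2)$. The function $Y(t_0,x)-M(1+|x|^2)$ has a maximum at $x_0$. Its Laplacian is bounded from below by the continuous function $D-Y-2NM$, whose value at $x_0$ is at least $(K-1-2N)M>0$. This contradicts the mean value inequality.
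\end{proof}

\subsection{Existence}

We shall repeatedly compare $v$ with a smooth function $\phi$ on a compact domain. If $\phi>v$ on the parabolic boundary and $\phi$ first touches $v$ at a point where $v>0$, then $\phi\leq1$ and $\partial_t\phi\leq\phi(\Delta\phi+\phi-1)$ at this point. For a contact from below, the last inequality is reversed. We call $\phi$ a \emph{barrier} when such a contact is impossible.

One family of barriers will be particularly useful. For $\gamma,M>0$, define $f=f_{\gamma,M}:[0,+\infty)\to[0,M)$ by $\gamma d=\int_0^{f(d)}dr/\log(M/r)$. Then, for $d>0$,
\begin{equation}\label{f}
f'>0,\qquad ff''=-\gamma f',\qquad\text{and}\qquad f(d)\sim\gamma d\log(1/d)\ \text{ as }d\searrow0.
\end{equation}
Also, $f_{\gamma,M}(d)\to+\infty$ as $M\to+\infty$, for each fixed $d>0$.

\begin{proof}[Proof of Theorem \ref{th:cauchy} (ii)]
Uniqueness follows from (i). For existence, let $\omega$ be the minimum of $1$ and of the distance to the complement of $\Sigma$ in $[0,+\infty)\times\RR^N$. Choose smooth functions $v_0^k$ with bounded derivatives, such that $1/k\leq v_0^k\leq1$ and $v_0^k\to v_0\coloneqq1-I_0$ locally uniformly. The problem
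\[
\partial_tv^k=v^k(\Delta v^k+v^k-1-k\omega),\qquad v^k(0,\cdot)=v_0^k,
\]
has a global classical solution, since the a priori bounds $e^{-(k+1)t}/k\leq v^k\leq1$ make it uniformly parabolic on bounded time intervals. Below, $K_\rho\coloneqq2N/\rho^2+2$.

\medskip\noindent\emph{Step 1: outside $\Sigma$.} If $[0,T]\times\overline B(x_0,\rho)$ does not meet $\Sigma$, and $0<\mu<\min_{\overline B(x_0,\rho)}v_0$, then for large $k$
\begin{equation}\label{lower}
v^k(t,x)\geq\mu e^{-K_\rho t}\left(1-|x-x_0|^2/\rho^2\right)\quad\text{on }[0,T]\times\overline B(x_0,\rho),
\end{equation}
because the right-hand side is a barrier. Since $\Sigma_t$ is nondecreasing, such cylinders cover the complement of $\Sigma$. By interior estimates, a subsequence of $(v^k)$ converges in $\{t>0\}\setminus\Sigma$ to a smooth positive solution $v$ of \eqref{eq-v}. We set $v\coloneqq0$ on $\Sigma$ and $v(0,\cdot)\coloneqq v_0$. By Lemma \ref{lem:weak}, it remains to prove that $v$ is continuous.

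\medskip\noindent\emph{Step 2: the initial time.} If $v^k(t_0,\cdot)<\mu$ on $\overline B(x_0,\rho)$, then
\begin{equation}\label{upper}
v^k(t,x)\leq\mu+|x-x_0|^2/\rho^2+K_\rho(t-t_0)\quad\text{for }t\geq t_0,\ x\in\overline B(x_0,\rho),
\end{equation}
because the right-hand side is again a barrier. With $t_0=0$, \eqref{lower} and \eqref{upper} show that $v$ is continuous at $t=0$.

\medskip\noindent\emph{Step 3: the interior of $\Sigma$.} If $\omega\geq\omega_0>0$ on $[t_0-\rho,t_0]\times\overline B(x_0,\rho)$, then
\[
2e^{-\nu(t-t_0+\rho)}+2|x-x_0|^2/\rho^2,\qquad\nu\coloneqq k\omega_0-4N/\rho^2-1,
\]
is an upper barrier for $v^k$ when $k$ is large. Thus $v^k(t_0,x_0)\leq2e^{-\nu\rho}$, and $v^k\to0$ locally uniformly in the interior of $\Sigma$.

\medskip\noindent\emph{Step 4: the boundary of $\Sigma$.} Let $(t_0,x_0)\in\Sigma$ with $t_0>0$, and take $\bar x,R,C$ from Definition \ref{defi:adm}. Set $d\coloneqq|x-\bar x|-R+(C+1)(t_0-t)$. Fix $h>0$ so small that $(C+2)h\leq R/2$, and that the points with $t_0-h\leq t\leq t_0$ and $d<t_0-t$ are interior to $\Sigma$. Choose $\gamma>C+1+2N/R$, and then $M$ such that $f(h/2)>1$.

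For $0<\eta<h/2$, consider $\phi\coloneqq f(d+2\eta)$ on $\{t_0-h\leq t\leq t_0,\ -\eta\leq d\leq h/2\}$. On this set $|x-\bar x|\geq R/2$. Hence, where $\phi\leq1$,
\[
\phi\Delta\phi\leq(-\gamma+2N/R)f'<-(C+1)f'=\partial_t\phi.
\]
We have $\phi>1$ on $\{d=h/2\}$. On the rest of the parabolic boundary, Step 3 gives $\phi>v^k$ for large $k$. So $v^k\leq f(d+2\eta)$ on the whole set for large $k$, while $v^k\to0$ uniformly on $\{t_0-h\leq t\leq t_0,\ d\leq-\eta\}$.

Therefore, given $\ep>0$, we have $v^k<\ep$ for large $k$ in a fixed neighborhood of $(t_0,x_0)$ intersected with $\{t\leq t_0\}$. By \eqref{upper}, $v^k<2\ep$ for large $k$ in a fixed full neighborhood. Thus $v$ is continuous at $(t_0,x_0)$.
\end{proof}

\subsection{The condition at the edge}

\begin{proof}[Proof of Theorem \ref{th:cauchy} (iii)]
Let $I$ be a solution with $\Sigma_t=(-\infty,s(t)]$. By (ii), it suffices to show that \eqref{edge} holds if and only if $s(t)=s_0+\int_0^tg$.

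The function $s$ is nondecreasing by Lemma \ref{lem:weak}, and right-continuous because $\Sigma$ is closed. It is also left-continuous. Otherwise, we could apply the barrier in \eqref{lower} to $v$ on $[0,t_0)\times[x_0-\rho,x_0+\rho]$, with this interval contained in $(s(t_0^-),s(t_0))$, and we would get $v(t_0,x_0)>0$.

Fix $t_0>0$ and $c>0$. Let $\underline\ell$ and $\overline\ell$ be the lower and upper limits of the quotient in \eqref{edge} at time $t_0$. We claim that, for any small $h>0$,
\begin{align}
s(t_0)-s(t)\leq c(t_0-t)\ \text{ on }[t_0-h,t_0]&\quad\Longrightarrow\quad\overline\ell\leq c,\label{A}\\
s(t_0)-s(t)\geq c(t_0-t)\ \text{ on }[t_0-h,t_0]&\quad\Longrightarrow\quad\underline\ell\geq c.\label{B}
\end{align}

For \eqref{A}, let $\gamma>c'>c$, $d\coloneqq x-s(t_0)+c'(t_0-t)$ and $\rho\coloneqq(c'-c)h$. Choose $M$ such that $f(\rho)>1$. On $\{t_0-h\leq t\leq t_0,\ 0\leq d\leq\rho\}$, the function $v$ vanishes where $t=t_0-h$ and where $d=0$. By \eqref{f}, $f(d+\eta)$ is an upper barrier on this set for each $\eta>0$. Hence $v(t_0,s(t_0)+d)\leq f(d)$ for $d\leq\rho$, so $\overline\ell\leq\gamma$. Let $\gamma\searrow c$.

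For \eqref{B}, let $0<\gamma<c$ and $d\coloneqq x-s(t_0)+\gamma(t_0-t)$. On $\{t_0-h\leq t\leq t_0,\ 0\leq d\leq1\}$, the function $v$ vanishes only at $(t_0,s(t_0))$. Choose $M$ smaller than its minimum on the sides $t=t_0-h$ and $d=1$. Let $\beta\coloneqq e^{-2(t-t_0+h)}\leq1$ and $\phi\coloneqq\beta f(d-\eta)$, with $\eta>0$ small. For $d>\eta$,
\[
\partial_t\phi=-2\phi-\gamma\beta f'<-\phi-\gamma\beta^2f'\leq\phi(\partial_{xx}\phi+\phi-1).
\]
So $\phi$ is a lower barrier on $\{\eta\leq d\leq1\}$. Letting $\eta\to0$ gives $\underline\ell\geq e^{-2h}\gamma$. We then let $h\to0$ and $\gamma\nearrow c$.

If $s'=g$, then \eqref{A} and \eqref{B} yield \eqref{edge}. Conversely, assume \eqref{edge} and let $\ep>0$. If $s(t)-\int_0^t(g+\ep)$ is not nonincreasing, then on some interval $[t_1,t_0]$ with $t_1<t_0$ it attains its maximum at $t_0$. Then \eqref{B} applies with $c=g(t_0)+\ep/2$, which contradicts \eqref{edge}. If $s(t)-\int_0^t(g-\ep)$ is not nondecreasing, we find in the same way a time $t_0$ such that $0\leq s(t_0)-s(t)\leq\int_t^{t_0}(g-\ep)$ for $t\leq t_0$ close to $t_0$. Then $g(t_0)\geq\ep$, and \eqref{A} with $c=g(t_0)-\ep/2$ contradicts \eqref{edge}. Letting $\ep\to0$, we obtain $s(t)=s_0+\int_0^tg$.
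\end{proof}

\section{Long time behavior}\label{s:long}

\subsection{Linear barriers}

By \eqref{eq-tw}, every wave satisfies $U''+U>0$ on $(\zeta,+\infty)$. Thanks to this sign, the distance from a solution to a wave obeys a linear inequality in which the degeneracy is harmless.

\begin{lem}[Linear barriers]\label{lem:linear}
Let $I$ be a solution and let $Q\subset[0,+\infty)\times\RR^N$ be closed. Let $U:Q\to[0,1]$ be continuous, and smooth on $\{U<1\}$. Assume that, on $\{U<1\}$,
\[
b\coloneqq\Delta U+U\geq0,\qquad|\partial_tU-(1-U)b|\leq F,\qquad\cL P\coloneqq\partial_tP+bP-(\Delta P+P)^+\geq F,
\]
for some function $F$ and some smooth $P\geq0$ on $Q$. Let $D$ be either $I-U$ or $U-I$. If $D\leq P$ on $\partial Q$ and on $Q\cap\{\max(I,U)=1\}$, then $D\leq P$ on $Q$.
\end{lem}

\begin{proof}
Where $I<1$ and $U<1$, subtracting the equations gives
\[
\partial_tD\leq(1-I)(\Delta D+D)-bD+F.
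\]
The operator $\cL$ is superadditive and positively homogeneous. So, for $\ep>0$, the function $\tilde P\coloneqq P+\ep e^{(2N+2)t}(1+|x|^2)$ satisfies $\cL\tilde P>F$. The set $Q\cap\{D\geq\tilde P\}$ is compact. If it is not empty, take one of its points with minimal $t$. This point is interior to $Q$, and $I,U<1$ there. At this point $D=\tilde P$, $\partial_tD\geq\partial_t\tilde P$ and $\Delta D\leq\Delta\tilde P$. Since $0\leq1-I\leq1$, we get $\cL\tilde P\leq F$, a contradiction. It remains to let $\ep\to0$.
\end{proof}

Given a wave $U=U_{\zeta,\theta}$, with $b=U''+U$, we now construct a function $\Phi$. If $c>2$, set $\Phi(z)\coloneqq e^{-\lambda^-z}$. If $c=2$, set $\Phi(z)\coloneqq e^{-z}\chi(z)$, where $\chi=1$ near $-\infty$ and $\chi''\not\equiv0$ is smooth, nonnegative and compactly supported in $(\zeta,+\infty)$. We take $\chi''$ so small that $\chi'\leq1$ on $\RR$ and $\chi''\leq b$ on $(\zeta,+\infty)$. In both cases $\Phi(-\infty)=+\infty$, $\Phi/E$ has a positive limit at $+\infty$, and
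\begin{equation}\label{Phi}
\Phi'\leq0\ \text{ on }\RR,\qquad-c\Phi'+b\Phi\geq(\Phi''+\Phi)^+\ \text{ on }(\zeta,+\infty).
\end{equation}
For $c=2$, this follows from $\Phi''+2\Phi'+\Phi=e^{-z}\chi''$ and $\chi\geq1$.

\subsection{Convergence to a wave}

\begin{lem}[One-sided bounds]\label{lem:one-sided}
Let $I$ be a solution, $U=U_{\zeta,\theta}$ a wave of speed $c$, and $z\coloneqq x_1-ct$. Assume one of the following, the limits in $x_1\to+\infty$ being uniform in the other variables.
\begin{enumerate}[(a)]
\item $D=I-U(z)$, $\limsup I_0/E\leq\theta$, $s^+$ is locally bounded from above, and $s^+(t)\leq ct+\zeta$ for large $t$. If $\zeta=-\infty$, the last condition means that $s^+(t)-ct\to-\infty$.
\item $D=U(z)-I$, $\liminf I_0/E\geq\theta$, and $s^-(t)\geq ct+\zeta$ for large $t$. If $\zeta=-\infty$, the last condition is void.
\end{enumerate}
Then $\limsup_{t\to+\infty}\sup_{z\geq-R}D\leq0$ for all $R>0$. If $\zeta$ is finite, then also $D\leq0$ on $\{z\leq\zeta\}$ for large $t$.
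\end{lem}

\begin{proof}
The last assertion is clear. Fix $\eta>0$. If $\zeta$ is finite, let $z_0\coloneqq\zeta$. Otherwise, choose $z_0\leq-R$ such that $\eta\Phi(z_0)\geq1$. Let $Q\coloneqq\{t\geq0,\ z\geq z_0\}$. Consider the points of $Q$ where $t=0$, $z=z_0$ or $I=1$. By the assumptions, $D\leq\eta\Phi(z)$ at these points, except for $(t,z)$ in a bounded set.

To deal with this bounded set, let $y\coloneqq z-z_0+2\geq2$, $\tau\coloneqq t+2$ and
\[
\Psi\coloneqq\frac y{\tau^{3/2}}\exp\left(-\frac{cy}2-\frac{y^2}{4\tau}\right).
\]
With time derivatives taken at fixed $x$, we have $\partial_t\Psi-\Delta\Psi-\Psi=(\frac{c^2}4-1)\Psi\geq0$ and
\[
\frac{\partial_t\Psi}\Psi=\frac{c^2}2-\frac cy-\frac3{2\tau}+\frac{cy}{2\tau}+\frac{y^2}{4\tau^2}\geq\frac{c^2-c}2-\frac34>0.
\]
Thus $\cL\Psi\geq0$. By \eqref{Phi}, $\cL\Phi\geq0$ as well. For large $A$, Lemma \ref{lem:linear} with $F=0$ gives $D\leq\eta\Phi+A\Psi$ on $Q$. Since $\Psi=O(t^{-3/2})$ uniformly on $Q$, the upper limit in the statement is at most $\eta\Phi(-R)$. We conclude by letting $\eta\to0$.
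\end{proof}

\begin{proof}[Proof of Theorem \ref{th:long} (i)]
If $\zeta=-\infty$, apply both parts of Lemma \ref{lem:one-sided}. If $\zeta$ is finite, apply (a) to $U_{\zeta+\delta,\theta}$ and (b) to $U_{\zeta-\delta,\theta}$. Then let $\delta\searrow0$, using the continuity in Theorem \ref{th:tw} (i).
\end{proof}

\subsection{The logarithmic delay}

From now on $N=1$ and $I_0\not\equiv0$. The strong maximum principle, applied near the zeros of $I$, shows that $I>0$ for $t>0$. As in \cite{NRR}, we first determine the solution at an algebraic distance ahead of the front, and then match it with a wave.

\begin{proof}[Proof of Theorem \ref{th:long} (ii)]
\emph{Step 1: an upper bound.} Let $\tau\coloneqq t+1$, $T\coloneqq\tau+2\sqrt\tau$ and $\xi\coloneqq x-2t+\frac32\log\tau-\xi_0$, where $\xi_0$ is so large that $\Sigma\subset\{\xi<1\}$. Set
\[
P\coloneqq\xi\exp\left(-\xi-\frac{\xi^2}{4T}-\frac8{\sqrt\tau}\right),\qquad\nu\coloneqq\frac\xi{2T}.
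\]
For $\xi\geq1$, we compute
\begin{align*}
\frac{\partial_tP}P&=\frac4{\tau^{3/2}}+\Big(1+\frac1{\sqrt\tau}\Big)\nu^2+\Big(2-\frac3{2\tau}\Big)\Big(1-\frac1\xi+\nu\Big)\geq0,\\
\frac{\partial_tP-\partial_{xx}P-P}P&=\frac4{\tau^{3/2}}+\frac{\nu^2}{\sqrt\tau}+\frac3{2\tau}\Big(\frac1\xi-\nu\Big)-\frac3{T\sqrt\tau}\geq\Big(4-\frac9{16}-3\Big)\frac1{\tau^{3/2}}>0.
\end{align*}
On $\{\xi=1\}$, $P$ is bounded from below by a positive constant. Lemma \ref{lem:linear} with $U\equiv0$ therefore gives
\begin{equation}\label{gauss}
I\leq C\xi e^{-\xi-\xi^2/(4T)}\quad\text{for }\xi\geq1.
\end{equation}

\medskip\noindent\emph{Step 2: ahead of the front.} Let $z\coloneqq x-2t$. By \eqref{gauss}, $I\leq Ct^{-3/2}\log t$ for $z\geq-1$ and large $t$. The equation is uniformly parabolic there, so interior estimates show that $q\coloneqq\partial_{xx}I+I$ satisfies $|q|\leq Ct^{-5/4}$ for $z\geq0$ and large $t$. The function $V(t,z)\coloneqq e^zI(t,2t+z)>0$ solves
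\[
\partial_tV-\partial_{zz}V=-qV.
\]
For large $t_1$, let $H$ be the solution of the heat equation in $\{t>t_1,\ z>0\}$ which agrees with $V$ on the parabolic boundary. The maximum principle gives
\begin{equation}\label{VH}
e^{-\ep_1}H\leq V\leq e^{\ep_1}H,\qquad\ep_1\coloneqq C\int_{t_1}^{+\infty}t^{-5/4}dt.
\end{equation}
Explicitly,
\[
H(t,z)=\int_0^{+\infty}\frac{e^{-\frac{(z-r)^2}{4(t-t_1)}}\big(1-e^{-\frac{zr}{t-t_1}}\big)}{\sqrt{4\pi(t-t_1)}}V(t_1,r)\,dr+\int_{t_1}^t\frac{ze^{-\frac{z^2}{4(t-r)}}}{2\sqrt\pi\,(t-r)^{3/2}}V(r,0)\,dr.
\]
By \eqref{gauss}, $V(t_1,\cdot)$ has Gaussian decay and $V(r,0)=O(r^{-3/2}\log r)$. Take $z=t^{1/5}$. The kernel in the second integral has mass at most $1$, so the part $r\geq t/2$ of this integral is $O(t^{-3/2}\log t)=o(zt^{-3/2})$. Dominated convergence applies to the remaining terms, and yields
\[
t^{3/2-1/5}H(t,t^{1/5})\to\frac1{2\sqrt\pi}\left(\int_0^{+\infty}rV(t_1,r)\,dr+\int_{t_1}^{+\infty}V(r,0)\,dr\right)\in(0,+\infty).
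\]
Since $\ep_1\to0$ as $t_1\to+\infty$, \eqref{VH} shows that $t^{3/2-1/5}V(t,t^{1/5})$ has a limit $\theta\in(0,+\infty)$. In the variable $y\coloneqq x-X(t)$, this means that
\begin{equation}\label{match}
I=(\theta+o(1))\,ye^{-y}\quad\text{at }y=Y(t)\coloneqq t^{1/5}+\tfrac32\log t,\quad\text{as }t\to+\infty.
\end{equation}

\medskip\noindent\emph{Step 3: matching.} Fix $\delta,\eta,R>0$. Take either $U=U_{\zeta+\delta,\theta}(y)$ and $D=I-U$, or $U=U_{\zeta-\delta,\theta}(y)$ and $D=U-I$, with the convention $-\infty\pm\delta=-\infty$. Define $\Phi$ and $z_0$ for this wave as in the proof of Lemma \ref{lem:one-sided}, and let
\[
Q\coloneqq\{t\geq t_1,\ z_0\leq y\leq Y(t)\}.
\]
If $t_1$ is large, then $|y|\leq\frac32t^{1/5}$ on $Q$. Moreover, by \eqref{match} and the assumption on $s^\pm$, we have $D\leq\eta\Phi(y)$ at the points of $Q$ where $y=z_0$, $y=Y(t)$ or $I=1$.

Since $X'=2-\frac3{2t}$, we may take $F\coloneqq\frac3{2t}|U'|$ in Lemma \ref{lem:linear}, and \eqref{Phi} gives $\cL\Phi\geq-\frac3{2t}|\Phi'|$. Note that $|U'|=(1-U)b/2\leq b$, and that $|U'|\leq4U$ where $U\leq\frac12$. Hence, on $Q\cap\{U<1\}$,
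\[
F-\eta\,\cL\Phi\leq\frac Ct(1+b)(1+|y|)e^{-y}\leq C'(1+b)\,t^{-4/5}e^{-y}.
\]
Next, let $\Psi\coloneqq ke^{-y}$, with $k\coloneqq4t^{-1/5}-y^2t^{-3/5}$. On $Q$ we have $k\geq t^{-1/5}$, and for large $t_1$
\begin{align*}
e^y\partial_t\Psi&=X'k+O(t^{-2/5})\geq t^{-1/5},\\
e^y(\partial_t\Psi-\partial_{xx}\Psi-\Psi)&=2t^{-3/5}+O(t^{-6/5})\geq t^{-3/5}.
\end{align*}
Thus $\cL\Psi\geq(1+b)t^{-3/5}e^{-y}$. Increasing $t_1$ if necessary, we get $\cL(\eta\Phi+A\Psi)\geq F$ for every $A\geq1$. Choose $A$ so large that $A\Psi\geq1$ at $t=t_1$. Lemma \ref{lem:linear} then gives
\[
D\leq\eta\Phi(y)+4At^{-1/5}e^{-z_0}\quad\text{on }Q.
\]
On $\{y\geq Y(t)\}$, both $I$ and $U$ tend to $0$ uniformly, by \eqref{gauss}. If $\zeta$ is finite, then $D\leq0$ on $\{y\leq z_0\}$ for large $t$. We conclude by letting $t\to+\infty$, then $\eta\to0$, and then $\delta\to0$.
\end{proof}

\subsection{The spreading speed}

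The lower bound uses compactly supported barriers, in the manner of \cite{AW}.

\begin{proof}[Proof of Theorem \ref{th:long} (iii)]
Let $\max(c_\lambda,\sigma)<c<c_2$. Then $c>2$, and $\lambda^-<\lambda$ for this speed, so $I_0=o(E)$. Lemma \ref{lem:one-sided} (a), applied to the wave $U_{0,0}$ of speed $c$, proves the second limit.

For the first limit, we start with the following fact. Let $0<\ep<1$, and let $\rho_\ep$ solve $\rho'=\frac12\rho(1-\rho)$ with $\rho(0)=\ep$. For $t_0>0$,
\begin{equation}\label{hair}
I(t_0,\cdot)>\ep\ \text{ on }[x_0-\pi,x_0+\pi]\quad\Longrightarrow\quad I(t,x_0)\geq\rho_\ep(t-t_0)\ \text{ for all }t\geq t_0.
\end{equation}
Indeed, $\phi\coloneqq\rho_\ep(t-t_0)\cos\frac{x-x_0}2$ is a lower barrier for $I$, because
\[
\partial_t\phi=\tfrac12(1-\rho_\ep)\phi<\tfrac34(1-\phi)\phi=(1-\phi)(\partial_{xx}\phi+\phi)\quad\text{for }|x-x_0|<\pi.
\]
In particular, $I\to1$ locally uniformly. This settles the case $c_1<\sigma$, since $\Sigma_t$ then contains $[x_0,c_1t]$ for some $x_0$ and all large $t$.

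Assume now that $c_1<c_\lambda$, and pick $c\in(c_1,c_\lambda)$ with $c\neq2$. We claim that there are $\ep,t_1>0$ such that
\begin{equation}\label{seed}
I(t,x)>\ep\quad\text{for }t\geq t_1,\ |x-ct|\leq\pi.
\end{equation}
If $c>2$, then $\lambda<\lambda^-$, and \eqref{seed} follows from Lemma \ref{lem:one-sided} (b) applied to $U_{-\infty,1}$. If $c<2$, choose $\beta\in(0,\frac12)$ such that $\gamma\coloneqq1-c^2/4-\beta^2>0$, and let $\psi(z)\coloneqq e^{-cz/2}\cos(\beta z)$ for $|z|\leq\pi/(2\beta)$. For small $\eta>0$, the function $\phi\coloneqq\eta\psi(x-ct)$ is smaller than $I$ at $t=1$, and
\[
\partial_t\phi-(1-\phi)(\partial_{xx}\phi+\phi)=-\phi\big(\gamma-\eta(\psi''+\psi)\big)<0\quad\text{where }\phi>0.
\]
So $I\geq\phi$ for $t\geq1$, which proves \eqref{seed}.

Finally, for $x_0\in[ct_1,c_1t]$, we apply \eqref{hair} at time $t_0=x_0/c$. This gives
\[
I(t,x_0)\geq\rho_\ep\big((1-c_1/c)t\big)\to1\quad\text{as }t\to+\infty.
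\]
On $[0,ct_1]$ we use the locally uniform convergence.
\end{proof}

\end{document}
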